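\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\sP}{\mathcal P}
\newcommand{\sH}{\mathcal H}
\newcommand{\sX}{\mathcal X}
\newcommand{\SUI}{\mathcal S_{\mathrm{UI}}(\mu)}
\newcommand{\hx}{\hat x}
\newcommand{\bm}{\bar\mu}

\title{Functionals of the maximum in the Skorokhod embedding problem without monotonicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hobson and Klimmek showed that, among uniformly integrable embeddings of a centered law $\mu$, the Az\'ema--Yor and Perkins solutions are extremal for $\E[\int_0^\tau g(S_t)\,dt]$ when $g$ is monotonic, and for $\E[F(W_\tau,S_\tau)]$ when $F_s(w,s)/(s-w)$ is monotonic in $w$. We remove the monotonicity.

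For every Borel $g\ge0$ and every centered $\mu$, each extremal value, if finite, is attained by an embedding which stops at its maximum or on one of two curves below it. Two curves can be necessary, even for smooth $g$. If the upper bound is finite and the critical points of $g$ form a null set, then the optimal joint law is unique and uses one curve.

For terminal values we give an explicit optimal embedding whenever $F\ge0$ and the ratio is monotonic for some Borel ordering of the line, with no integrability hypothesis. We also find necessary and sufficient conditions for the optimality of the Az\'ema--Yor and Perkins embeddings.
\end{abstract}

\section{Introduction}

Let $W$ be a Brownian motion started at zero, with running maximum $S$, and let $\mu\neq\delta_0$ be a centered law. A solution of the Skorokhod embedding problem is a stopping time $\tau$ with $W_\tau\sim\mu$; see Ob{\l}\'oj \cite{O04} for a survey. Write $\SUI$ for the solutions for which $(W_{t\wedge\tau})_{t\ge0}$ is uniformly integrable. We study the extremal values over $\SUI$ of
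\[
\E\Big[\int_0^\tau g(S_t)\,dt\Big]\qquad\text{and}\qquad \E[F(W_\tau,S_\tau)].
\]

Hobson and Klimmek \cite{HK} proved that the embeddings of Az\'ema and Yor \cite{AY} and of Perkins \cite{P} solve the first problem when $g\ge0$ is monotonic \cite[Theorem 7.1]{HK}. The same embeddings solve the second when
\[
f(w,s)=\frac{F_s(w,s)}{s-w}
\]
is monotonic in $w$, in the same direction for all $s$, and either $\mu$ has bounded support or three convergence hypotheses hold \cite[Theorems 5.3, 5.11 and 6.1]{HK}.

Our aim is to describe the optimal embeddings when monotonicity fails. Say that an embedding has $m$ \emph{boundaries} if $W_\tau\in\{S_\tau,\gamma_1(S_\tau),\dots,\gamma_m(S_\tau)\}$ for some Borel functions $\gamma_i$. Both classical embeddings have one boundary. The main result (Theorem \ref{t:run}) is the following.
\begin{quote}
Let $g\ge0$ be any Borel function. Each extremal value of $\E[\int_0^\tau g(S_t)\,dt]$, if finite, is attained with two boundaries. If the upper bound is finite and almost no point is critical for $g$, then each optimal law of $(W_\tau,S_\tau)$ is unique and has one boundary. There is a smooth $g$ for which one boundary is not enough.
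\end{quote}
For terminal values we prove three results.
\begin{quote}
To each Borel function $\varphi$ there corresponds an explicit embedding which maximizes $\E[F(W_\tau,S_\tau)]$ whenever $F\ge0$ and each $f(\cdot,s)$ is an increasing function of $\varphi$ (Theorem \ref{t:order}).

If $f(\cdot,s)$ is strictly monotonic, in a direction which may depend on $s$, then the optimal law is unique and has one boundary. It is characterized by an explicit inequality (Theorem \ref{t:twist}).

The condition of \cite{HK} is necessary for the Az\'ema--Yor embedding to be optimal for all $\mu$. For the Perkins embedding the exact condition is strictly weaker (Corollary \ref{c:nec}).
\end{quote}
The choices $\varphi(w)=\pm w$ in the first of these show that the three convergence hypotheses of \cite[Theorem 6.1]{HK} can all be deleted.

We work with the joint laws of $(W_\tau,S_\tau)$, which were characterized by Rogers \cite{R}. The use of Az\'ema--Yor martingales as Lagrange multipliers for Rogers' constraint comes from \cite{HK}, where the multiplier is read off from a known boundary. Here the boundary is unknown, so we must prove that a multiplier exists.

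For general rewards, Beiglb\"ock, Cox and Huesmann \cite{BCH} established existence, duality and a monotonicity principle. Beiglb\"ock, Nutz and Stebegg \cite{BNS} proved dual attainment with a path-dependent local martingale. What we need in addition (Theorem \ref{t:dual}) is that an Az\'ema--Yor martingale will do. We then follow the route from a dual optimizer to uniqueness which is familiar from optimal transport \cite{GM}. On level sets of $g$ we use the shadow couplings of Beiglb\"ock and Juillet \cite{BJ}. Lysenko \cite{L} extended \cite{HK} in another direction, to a class of supermodular payoffs and to martingales which may jump.

Two limitations should be noted. For general $g$ the optimal embedding is characterized, but is not given in closed form. Also, when the upper bound is infinite, we prove for the lower bound only that it is attained with two boundaries.

\section{Preliminaries}

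As in \cite{HK}, $\mathcal F_0$ contains a uniform variable independent of $W$. Increasing means nondecreasing, and $\sigma_x$ is the hitting time of $x$. Put
\[
\bm(s)=\mu((s,\infty)),\qquad C(s)=\int(w-s)^+\mu(dw),\qquad P(s)=\int(s-w)^+\mu(dw)=C(s)+s .
\]
Let $\hx\in(0,\infty]$ be the upper limit of the support of $\mu$. Let $J=[0,\hx]$ if $\mu$ has an atom at $\hx$, and $J=[0,\hx)$ otherwise. Set $D=\{(w,s):s\in J,\ w\le s\}$. Since $C'=-\bm$ almost everywhere and $C(\hx-)=0$,
\begin{equation}\label{e:div}
\int_0^{\hx}\frac{\bm(s)}{C(s)}\,ds=\infty .
\end{equation}

\subsection{Joint laws}

Let $\pi$ be the law of a pair $(X,Y)$ with $X\sim\mu$ and $Y\ge X^+$. Write $G(s)=\pi(Y>s)$ and
\[
e_\pi(ds)=\E_\pi[Y-X;\,Y\in ds]-G(s)\,ds .
\]
Taking expectations in the identity
$(s-X)^+1_{\{Y>s\}}=X^-+\int_0^s1_{\{X\le r<Y\}}dr-(Y-X)1_{\{Y\le s\}}$ gives
\begin{equation}\label{e:basic}
\E_\pi[(s-X)^+;\,Y>s]=C(s)-e_\pi([0,s]),\qquad s\ge0 .
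\end{equation}
Call $\pi$ \emph{admissible} if $e_\pi=0$, or equivalently if $\E_\pi[X-s;Y>s]=0$ for all $s\ge0$. Let $\sP$ be the set of admissible laws. It is closed under countable mixtures. An admissible law is carried by $D$, and off the diagonal it has the form
\begin{equation}\label{e:kernel}
\pi(dw,ds)=\frac{G(s)}{s-w}\,\kappa_s(dw)\,ds,\qquad w<s,
\end{equation}
where $\kappa_s$ is a probability measure on $(-\infty,s)$. Note that $G\ge\bm>0$ on $[0,\hx)$. The first assertion of the next lemma is due to Rogers \cite{R}.

\begin{lemma}\label{l:rogers}
$\sP$ is the set of laws of $(W_\tau,S_\tau)$ for $\tau\in\SUI$. It is weakly compact. If $\hx\notin J$, then $G(b)\to0$ as $b\uparrow\hx$, uniformly over $\sP$.
\end{lemma}

\begin{proof}
If $\tau\in\SUI$, optional stopping gives $\E[W_\tau-s;S_\tau\ge s]=0$. Admissibility follows on taking right limits in $s$.

Conversely, let $\pi\in\sP$. For $s<\hx$ set $Q(s)=\exp(-\int_0^s\int(r-w)^{-1}\kappa_r(dw)\,dr)$. By \eqref{e:kernel}, $Q>0$ and $d(G/Q)=-Q^{-1}\pi(X=Y\in ds)$. So there is a variable $K\in[0,\hx]$, independent of $W$, with $\Prob(K>s)=G(s)/Q(s)$ for $s<\hx$. Mark each excursion below the maximum, at level $s$, with an independent sample from $\kappa_s$. Stop when an excursion reaches its mark, or at $\sigma_K$ if that is earlier. The conditional probability, given $W$, of having stopped by time $t$ is adapted, so one uniform variable suffices to realize this time $\tau$.

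Excursions from level $s$ which reach $w$ arrive at rate $1/(s-w)$. Hence $\Prob(S_\tau>s)=G(s)$, and the law of $(W_\tau,S_\tau)$ satisfies \eqref{e:kernel}. It is therefore $\pi$. The local martingale $W_{\cdot\wedge\tau\wedge\sigma_b}$ is bounded above and has terminal mean zero, so it is uniformly integrable. Finally $\E|W_\tau-W_{\tau\wedge\sigma_b}|=2C(b)\to0$ as $b\to\infty$, so $\tau\in\SUI$.

For $x<b$ we have $(b-x)G(b)=\E_\pi[X-x;Y>b]\le C(x)$. The last assertion follows by taking $x=0$ if $\hx=\infty$, and from $C(x)\le(\hx-x)\bm(x)$ otherwise. In particular $\sP$ is tight. It is closed because it is defined by the conditions $\E_\pi\int_0^Y\xi(r)(X-r)\,dr=0$, for $\xi$ continuous with compact support, and the law of $X$ is fixed.
\end{proof}

\subsection{Laws with one boundary}

A law $\pi\in\sP$ has $m$ boundaries precisely when almost every $\kappa_s$ is carried by at most $m$ points. If $\kappa_s=\delta_{\gamma(s)}$, the embedding just constructed is
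\begin{equation}\label{e:tau}
\tau=\inf\{t:W_t\le\gamma(S_t)\}\wedge\sigma_K .
\end{equation}
The boundary $\gamma$ need not be monotonic, but together with $\mu$ it determines the law.

\begin{lemma}\label{l:unique}
Two admissible laws with the same single boundary are equal. Consequently, a convex subset of $\sP$ whose members all have one boundary has at most one element.
\end{lemma}

\begin{proof}
Let $G_1,G_2$ correspond to the two laws and put $\Delta=|G_1-G_2|$. Since $\pi(Y>s)=\bm(s)+\pi(X\le s<Y)$,
\[
G_i(s)=\bm(s)+\int_s^{\hx}1_{\{\gamma(r)\le s\}}\frac{G_i(r)}{r-\gamma(r)}\,dr .
\]
Let $k(s)=(1-e^{-s})^+$. For $r>0$ let $\bar k(r)$ be its average over $(\gamma(r),r)$, so that $\bar k(r)<k(r)$. Subtract the two equations and integrate against $k$ over $[0,b]$ to get
\[
\int_0^b\Delta\,(k-\bar k)\,ds\le\int_b^{\hx}(G_1+G_2)(r)\frac{(b-\gamma(r))^+}{r-\gamma(r)}\,dr=2C(b).
\]
Letting $b\uparrow\hx$ gives $G_1=G_2$, and the laws agree by \eqref{e:kernel}. For the second assertion, if the average of two laws has one boundary, then both laws have that boundary.
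\end{proof}

\subsection{Priority embeddings}

Let $\varphi:\R\to\R$ be Borel. Take $X\sim\mu$ and $U$ uniform on $(0,1)$ such that, on $\{X<\hx\}$, $\varphi(X)$ is an increasing function of $U$. For instance, $U$ may be the quantile rank of $\varphi(X)$, with ties broken at random. For $u\in(0,1)$ let $T(u)\in[0,\hx]$ be the root $s$ of
\begin{equation}\label{e:T}
\E[(s-X)^+;\,U>u]=C(s).
\end{equation}
The left side minus the right is continuous and strictly increasing in $s$. It is nonpositive at $0$, and is nonnegative at $\hx$, or tends to infinity if $\hx=\infty$. So $T(u)$ is well defined and finite, and $T$ is increasing. Define
\[
Y^\varphi=X\vee T(U),
\]
and let $\pi^\varphi$ be the law of $(X,Y^\varphi)$.

Fix $s<\hx$. The left side of \eqref{e:T} decreases continuously in $u$ from $P(s)$ to $0$. If $\theta$ is the largest $u$ at which it equals $C(s)$, then $\{T(U)>s\}=\{U>\theta\}$. Thus $\E[(s-X)^+;Y^\varphi>s]=C(s)$, and $\pi^\varphi$ is admissible by \eqref{e:basic}. We call the embedding given by Lemma \ref{l:rogers} a \emph{priority embedding}. By construction,
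\begin{equation}\label{e:prio}
\varphi(X)\text{ is at least as large on }\{X<s<Y^\varphi\}\text{ as on }\{X<s,\ Y^\varphi\le s\}.
\end{equation}

If $\varphi$ is injective, then \eqref{e:basic} and \eqref{e:prio} determine $\Prob(X\in dw,Y^\varphi>s)$ for every $s$, and so characterize $\pi^\varphi$ in $\sP$. The Az\'ema--Yor embedding stops on an increasing boundary $\beta$, or at $\hx$, so its law is $\pi^\varphi$ for $\varphi(w)=w$. The Perkins embedding stops at its maximum or on a negative decreasing boundary $\alpha$, so its law is $\pi^\varphi$ for $\varphi(w)=-w$.

\section{Az\'ema--Yor martingales and the dual problem}

Let $\sH$ be the set of Borel functions $h:J\to\R$ which are integrable on compact subsets of $J$. For $h\in\sH$ put
\[
H(s)=\int_0^sh(r)\,dr,\qquad M_h(w,s)=h(s)(s-w)-H(s).
\]
The processes $M_h(W_t,S_t)$ are the Az\'ema--Yor local martingales \cite{AY,O06}. Given a Borel function $F$ on $D$, define
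\[
q_s(w)=F(w,s)-M_h(w,s),\qquad \psi_h(w)=\operatorname*{ess\,sup}_s\,q_s(w).
\]
The essential supremum is taken with respect to $\rho_w$, which is Lebesgue measure on $(w^+,\hx)$ plus, when $w\ge0$, a unit mass at $w$.

\begin{assumption}\label{a:F}
$F:D\to\R$ is Borel, $F(\cdot,s)$ is continuous on $(-\infty,s)$ for each $s$, and $F(W_\tau,S_\tau)$ is integrable for each $\tau\in\SUI$.
\end{assumption}

\begin{theorem}\label{t:dual}
Under Assumption \ref{a:F},
\begin{equation}\label{e:dual}
\sup_{\tau\in\SUI}\E[F(W_\tau,S_\tau)]=\min_{h\in\sH}\int\psi_h\,d\mu<\infty .
\end{equation}
If $h$ is a minimizer, then $\pi\in\sP$ is optimal if and only if $q_Y(X)=\psi_h(X)$ almost surely under $\pi$. The variables $F(W_\tau,S_\tau)$, $\tau\in\SUI$, are uniformly integrable. If $F$ is continuous, the supremum is attained.
\end{theorem}

Say that a property holds \emph{quasi-everywhere} (q.e.) if it holds on $D$ outside a set $\{w\in N_1\}\cup\{w<s,\ s\in N_2\}$, where $\mu(N_1)=0$ and $N_2$ is Lebesgue null. A law for which $e_\pi$ has a density does not charge such sets. If that density is bounded, then the identity $\int_0^bhG\,ds=\E_\pi[H(Y\wedge b)]$ gives
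\begin{equation}\label{e:M}
\E_\pi[M_h(X,Y);\,Y\le b]=\int_0^bh\,de_\pi+H(b)G(b),\qquad b\in J .
\end{equation}

The proof of the theorem rests on two lemmas. The first shows that nonnegativity prevents any loss of expectation at high levels of the maximum.

\begin{lemma}\label{l:price}
Let $h\in\sH$, and let $\psi$ be Borel and finite $\mu$-almost everywhere. Suppose that $N(w,s)=\psi(w)+M_h(w,s)$ is nonnegative q.e. Then $\psi^-\in L^1(\mu)$, and $\E_\pi[N]=\int\psi\,d\mu$ for every $\pi\in\sP$. If this value is finite, then $N$ is uniformly integrable over $\sP$.
\end{lemma}

\begin{proof}
If $\hx\in J$, then $M_h$ is integrable with mean zero by \eqref{e:M}, and the first two assertions follow. Suppose that $\hx\notin J$. For a suitable $w_0<0$ and almost all $s$,
\[
\frac d{ds}\,\frac{H(s)-\psi(w_0)}{s-w_0}=\frac{N(w_0,s)}{(s-w_0)^2}\ge0,
\qquad\text{so}\qquad
h(s)\ge\frac{H(s)-\psi(w_0)}{s-w_0}\ge\frac{\psi(w_0)}{w_0}.
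\]
Adding $c$ to $h$ and $cw$ to $\psi$ changes neither $N$ nor the mean of $\psi$, so we may assume $h\ge0$. Then $\psi(w)\ge H(w)\ge0$ for $\mu$-almost all $w\ge0$. For $w<0$ we have the affine lower bound $-M_h(w,b)$, for a suitable fixed $b$. So $\psi^-$ is integrable. By \eqref{e:M},
\begin{equation}\label{e:low}
\E_\pi[N;Y\le b]\ge\E_\pi[\psi(X);Y\le b],
\end{equation}
whence $\E_\pi[N]\ge\int\psi\,d\mu$.

For the converse assume $\psi\in L^1(\mu)$. Then $\int h\bm\,ds=\E[H(X^+)]<\infty$. By \eqref{e:basic} and \eqref{e:M}, for almost every $b$,
\[
\E_\pi[N;Y\le b]\le\E_\pi[N(X,Y\wedge b);X\le b]=\E[\psi(X);X\le b]+H(b)\bm(b)+h(b)C(b).
\]
As $b\uparrow\hx$ we have $H(b)\bm(b)\le\E[H(X);X>b]\to0$. The essential lower limit of $h(b)C(b)$ is zero, by \eqref{e:div}. Hence $\E_\pi[N]\le\int\psi\,d\mu$.

It remains to prove uniform integrability. If $\hx\notin J$, then \eqref{e:low} now gives $\E_\pi[N;Y>b]\le\E_\pi[\psi(X);Y>b]$, which tends to zero uniformly by Lemma \ref{l:rogers}. So in both cases we may restrict attention to $\{Y\le b\}$ with $b\in J$. There $H(Y)$ is bounded, $Y-X\le b+|X|$, and
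\[
\E_\pi[\,|h(Y)|(Y-X);\,|h(Y)|>k,\ Y\le b]\le\int_0^b|h|1_{\{|h|>k\}}\,ds ,
\]
which tends to zero as $k\to\infty$.
\end{proof}

\begin{lemma}\label{l:mult}
Let $F$ be Borel and nonnegative q.e., and suppose $v=\sup_{\pi\in\sP}\E_\pi[F]<\infty$. Then $\int\psi_h\,d\mu\le v$ for some $h\in\sH$.
\end{lemma}

\begin{proof}
\emph{Step 1: separation.} Let $\sX$ be the space of functions $e$ on $(0,\hx)$ with $\|e\|=\operatorname{ess\,sup}|e|/\bm<\infty$. Let $\sX_0$ be the subspace on which $\int e\,ds=0$. Call a law on $D$ with first marginal $\mu$ \emph{relaxed} if $e_\pi$ has a density in $\sX_0$.

Suppose $e\in\sX_0$ and $\|e\|\le1$. Then $C_e(s)=C(s)-\int_0^se\,dr$ decreases from $P(0)$ to $0$. Take $Z$ independent of $X$ with $\Prob(Z>s)=C_e(s)/P(s)$. By \eqref{e:basic}, the law $\pi_e$ of $(X,X\vee Z)$ satisfies $e_{\pi_e}=e$.

Thus the concave function $V(e)=\sup\{\E_\pi[F]:e_\pi=e\}$ is nonnegative on the unit ball of $\sX_0$, and $V(0)=v$. It follows that $V$ is nowhere $+\infty$ and has a continuous supergradient at $0$. By the Hahn--Banach theorem there is $\eta\in\sX^*$ such that
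\begin{equation}\label{e:eta}
\E_\pi[F]\le v+\eta(e_\pi)\qquad\text{for every relaxed }\pi .
\end{equation}
Below we modify admissible laws by moving $Y$ within a compact subinterval of $[0,\hx)$, in such a way that $e_\pi$ has a bounded density. By \eqref{e:basic}, the resulting laws are relaxed.

\emph{Step 2: $\eta$ has a density.} Fix $b<\hx$ and put $p=\bm(b)$. Let $B_n\subset[0,b]$ be Borel sets whose Lebesgue measure tends to zero. We claim that $\eta(1_{B_n})\to0$. Choose $\pi\in\sP$ with $\E_\pi[F]>v-\varepsilon$, and $b'\in(b,\hx)$ such that $A=\{X<0,Y\le b'\}$ has positive probability.

First, on $\{X<Y\in B_n\}$, replace $Y$ with probability $p/G(Y)$ by an independent uniform variable on $(b,b')$. The probability of a change tends to zero. The new law $\pi_n$ has $e_{\pi_n}=-p1_{B_n}+r_n$, where $r_n$ is supported in $[0,b']$ and tends uniformly to zero.

Second, start again from $\pi$. On $A$, move $Y$ to an independent point $t$ according to the sub-probability density $p1_{B_n}(t)/\E_\pi[t-X;A]$, whose mass tends to zero. Now $e_{\pi_n}=p1_{B_n}+r_n$, with $r_n$ of the same kind.

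In both cases $\liminf\E_{\pi_n}[F]\ge v-\varepsilon$, because $F\ge0$. So \eqref{e:eta} gives $\limsup p|\eta(1_{B_n})|\le\varepsilon$, which proves the claim. By the Radon--Nikodym theorem there is $h$ with $\eta(e)=\int he\,ds$ for all bounded $e$ of compact support in $[0,\hx)$. Moreover $\int|h|\bm\,ds\le\|\eta\|$. Hence $h\in\sH$, and $H^*(s)=\int_0^s|h|\,dr$ satisfies $\E[H^*(X^+)]<\infty$.

\emph{Step 3: the bound on $\psi_h$.} Let $\pi=\pi_0$ be the law from Step 1 with $e=0$. For $w\le b<\hx$, let $\psi^b(w)$ be the $\rho_w$-essential supremum of $q_s(w)$ over $s\le b$. For $\mu$-almost every $w$ it is at least $-H^*(w)$ if $w\ge0$, and at least the average of $-M_h(w,s)$ over a fixed short interval $(0,b_0)$ if $w<0$. So the $\psi^b$, $b\ge b_0$, have a common integrable lower bound.

Let $y=\psi^b\wedge k-1/k$ and $B_w=\{s\le b:q_s(w)>y(w)\}$, so that $\rho_w(B_w)>0$. On $\{Y\le b,\ \rho_X(B_X)\ge1/n\}$, resample $Y$ from $\rho_X$ conditioned on $B_X$. Apply \eqref{e:eta} and \eqref{e:M} to the new law, and let $n\to\infty$ and then $k\to\infty$. This yields
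\begin{equation}\label{e:psib}
\E_\pi[\psi^b(X);Y\le b]+H(b)G(b)+\E_\pi[F;Y>b]\le v .
\end{equation}
If $\hx\in J$, the sum of the last two terms tends to $\psi_h(\hx)\mu(\{\hx\})$ as $b\uparrow\hx$.

If $\hx\notin J$, use $G(b)\le\bm(b)+C(b)/b$. We have $H^*(b)\bm(b)\to0$. Also $\liminf H^*(b)C(b)/b=0$. Otherwise $H^*(b)\ge\delta b/C(b)\ge\delta\int_0^bds/C(s)$ near $\hx$ for some $\delta>0$, and \eqref{e:div} would give $\E[H^*(X^+)]=\infty$. Thus $H(b)G(b)\to0$ along a sequence.

In either case Fatou's lemma, applied to \eqref{e:psib}, completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:dual}]
We first show that for each $h\in\sH$ there is a null set $N_h$ such that
\begin{equation}\label{e:dom}
q_s(w)\le\psi_h(w)\qquad\text{for all }s\notin N_h\text{ and all }w<s .
\end{equation}
For rationals $c<d<\hx$, the map $s\mapsto q_s|_{[c,d]}$ is measurable from $(d^+,\hx)$ to the separable space of continuous functions on $[c,d]$. For almost every $s$ its value lies in the support of the image of Lebesgue measure. For such $s$ we have $q_s\le\psi_h$ on $[c,d]$. This proves \eqref{e:dom}. On the diagonal the inequality holds by definition, so $F\le\psi_h+M_h$ q.e.

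Since $\sP$ is closed under countable mixtures, $\sup_{\sP}\E_\pi|F|<\infty$. Apply Lemma \ref{l:mult} and the previous paragraph to $|F|$. We obtain $N_0=\psi_0+M_{h_0}\ge|F|$ q.e., with $\psi_0\in L^1(\mu)$. Lemma \ref{l:price} gives the uniform integrability. Attainment for continuous $F$ then follows from compactness.

Let $h\in\sH$ be such that $\psi_h$ is finite $\mu$-almost everywhere; otherwise the integral in \eqref{e:dual} is read as $+\infty$. Lemma \ref{l:price}, applied to $N_0$ and to $\psi_h+M_h+N_0$, gives
\begin{equation}\label{e:gap}
\int\psi_h\,d\mu=\E_\pi[F]+\E_\pi[\psi_h(X)-q_Y(X)],\qquad\pi\in\sP ,
\end{equation}
where the last integrand is nonnegative. Finally, apply Lemma \ref{l:mult} to $F+N_0$ and subtract $h_0$ from the function it provides. The result is an $h$ with $\int\psi_h\,d\mu\le\sup_{\sP}\E_\pi[F]$. Together with \eqref{e:gap}, this proves \eqref{e:dual} and the description of the optimal laws.
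\end{proof}

\section{Terminal values}

In this section $F$ is defined on $\{(w,s):s\ge w^+\}$, and $f(w,s)=F_s(w,s)/(s-w)$ for $w<s$.

\subsection{An arbitrary ordering of the terminal values}

\begin{theorem}\label{t:order}
Let $\mu$ be any centered law. Let $F\ge0$ be Borel and absolutely continuous in $s$, with $F_s$ Borel and bounded on bounded sets.
\begin{enumerate}
\item[(i)] If each $f(\cdot,s)$ is an increasing function of $\varphi$, then
\[
\sup_{\tau\in\SUI}\E[F(W_\tau,S_\tau)]=\E[F(X,X\vee T(U))].
\]
\item[(ii)] If each $f(\cdot,s)$ is a decreasing function of $\varphi$, then the same holds with the infimum in place of the supremum.
\end{enumerate}
The expectations are allowed to be infinite.
\end{theorem}

\begin{example}
If $F(w,s)=c(w)(s-w)^2$, with $c\ge0$ Borel and locally bounded, then $f=2c$. So both extremal values are explicit, whatever the shape of $c$. For instance, let $\mu=U[-1,1]$, $c(w)=w^2$ and $\varphi(w)=-|w|$. Solving \eqref{e:T} shows that $\E[W_\tau^2(S_\tau-W_\tau)^2]$ is least when $S_\tau=W_\tau\vee t(|W_\tau|)$, where
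\[
t(x)=(\sqrt{1+x}-\sqrt x)^2\quad(x\le1/3),\qquad t(x)=(1-x)/2\quad(x\ge1/3).
\]
\end{example}

\begin{proof}[Proof of Theorem \ref{t:order}]
We begin with a Neyman--Pearson inequality at a single level. Let $\pi\in\sP$ and $r\in(0,\hx)$, and let $j$ be bounded and an increasing function of $\varphi$ on $(-\infty,r)$. Then
\begin{equation}\label{e:NP}
\E_\pi[(r-X)^+j(X);Y>r]\le\E[(r-X)^+j(X);Y^\varphi>r].
\end{equation}
To see this, let $p(w)$ and $p^\varphi(w)$ be the conditional probabilities of $Y>r$ and of $Y^\varphi>r$ given $X=w$. By \eqref{e:prio} there is a constant $\lambda$ with $(j-\lambda)(p^\varphi-p)\ge0$ on $(-\infty,r)$, $\mu$-almost everywhere. By \eqref{e:basic}, $\int(r-w)^+(p^\varphi-p)\,d\mu=0$. These two facts give \eqref{e:NP}.

\emph{Case 1: $\hx<\infty$.} Let $n_0$ bound $|f(-1,\cdot)|$ on $[0,\hx]$. For $n\ge n_0$ put $f_n=(-n)\vee(f\wedge n)$. Comparing $\varphi(w)$ with $\varphi(-1)$ splits the line into two Borel sets. On the first, $f(w,r)\ge f(-1,r)$ for all $r>w^+$. On the second, the reverse inequality holds. On these sets define, respectively,
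\[
F_n(w,s)=F(w,w^+)+\int_{w^+}^s(r-w)f_n(w,r)\,dr,\qquad
F_n(w,s)=F(w,\hx)-\int_s^{\hx}(r-w)f_n(w,r)\,dr .
\]
Then $F_n\uparrow F$ and $F_n\ge-n_0\hx(\hx-w)$. By Fubini's theorem,
\[
\E_\pi[F_n]=\int F_n(w,w^+)\,\mu(dw)+\int_0^{\hx}\E_\pi[(r-X)^+f_n(X,r);Y>r]\,dr .
\]
Apply \eqref{e:NP} to $j=\pm f_n(\cdot,r)$ and let $n\to\infty$. This proves both (i) and (ii).

\emph{Case 2: $\hx=\infty$, part (ii).} Realize $(X,Y)\sim\pi$ and the pair $(X,U)$ on one space. Let $X^b=X$ on $\{Y\le b\}$ and $X^b=b$ otherwise. The law $\mu_b$ of $X^b$ is centered with upper limit $b$, and $(X^b,Y\wedge b)$ is admissible for $\mu_b$. The pair $(X^b,U)$ defines a priority law for $\mu_b$. By \eqref{e:basic}, its function $T_b(u)$ solves
\[
\E[(s-X)^+;\{U>u\}\cup\{Y>b\}]=C(s).
\]
Hence $T_b\to T$ as $b\to\infty$. Case 1 gives, after cancelling $F(b,b)G(b)$,
\[
\E[F(X,X\vee T_b(U));Y\le b]\le\E[F(X,Y);Y\le b].
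\]
Now use Fatou's lemma and the continuity of $F$ in $s$.

\emph{Case 3: $\hx=\infty$, part (i).} For $s>0$ let $\lambda(s)$ be the essential infimum of $f(X,s)$ on $\{X<s<Y^\varphi\}$. By \eqref{e:prio}, $f(X,s)\le\lambda(s)$ on $\{X<s,Y^\varphi\le s\}$. These two events have weights $C(s)$ and $s$ under $(s-X)^+d\Prob$. So for $s$ in a compact subset of $(0,\infty)$, both meet $\{-1/\delta\le X\le s-\delta\}$ with positive probability, for a single $\delta>0$. Thus $\lambda$ is locally bounded on $(0,\infty)$.

Fix $a>0$, and put $F^a(w,s)=F(w,s\vee a)$ and $h(s)=\int_a^{s\vee a}\lambda(r)\,dr$. The $s$-derivative of $F^a-M_h$ is $(s-w)\{f(w,s)-\lambda(s)\}1_{\{s>a\}}$. By Fubini's theorem, $Y^\varphi$ almost surely maximizes $(F^a-M_h)(X,\cdot)$. Lemma \ref{l:price}, with $\psi=\sup_s(F^a-M_h)$, yields
\[
\E_\pi[F^a]\le\int\psi\,d\mu=\E[F^a(X,Y^\varphi)].
\]
Since $Y^\varphi>0$ almost surely on $\{X<0\}$, there are $a_0>0$ and $w_1<0$ with $\varphi(X)\le\varphi(w_1)$ on $\{Y^\varphi\le a_0\}$. Let $c$ bound $|f(w_1,\cdot)|$ on $[0,a_0]$. For $a\le a_0$ we then have $F^a(X,Y^\varphi)\le F(X,Y^\varphi)+ca(a-X)^+$. Let $a\downarrow0$ and apply Fatou's lemma to $\E_\pi[F^a]$.
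\end{proof}

\subsection{Monotonicity in a direction which depends on the level}

We state the results for maximizers. For minimizers, replace $F$ by $-F$.

\begin{theorem}\label{t:twist}
Suppose that $F$ and $F_s$ are continuous, and that $F(W_\tau,S_\tau)$ is integrable for each $\tau\in\SUI$.
\begin{enumerate}
\item[(i)] Suppose that, for almost every $s$, $f(\cdot,s)$ is either strictly increasing or strictly decreasing. Then there is exactly one maximizing law, and it has one boundary.
\item[(ii)] Suppose that $a_b(w)=\sup_{w^+\le s\le b}|F_s(w,s)|$ is $\mu$-integrable on $(-\infty,b]$ for each $b\in J$. Then a law $\pi\in\sP$ with one boundary $\gamma$ is a maximizer if and only if, for $\pi$-almost every $(w,s)$,
\begin{equation}\label{e:crit}
\int_s^t(r-w)\{f(w,r)-f(\gamma(r),r)\}\,dr\le0\qquad\text{for all }t\in J\text{ with }t\ge w .
\end{equation}
\end{enumerate}
\end{theorem}

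\begin{remark}
Part (ii) assumes no monotonicity, and its hypothesis is automatic if the support of $\mu$ is bounded below. For $\gamma=\beta$ or $\gamma=\alpha$, condition \eqref{e:crit} is the pathwise inequality of \cite[Lemmas 5.6 and 5.10]{HK}. That inequality is therefore necessary as well as sufficient, for each fixed $\mu$.
\end{remark}

The key step is to compare the functions $q_s$ at nearby levels. We will use it again for running costs, where $F$ is only measurable in $s$. Note that
\begin{equation}\label{e:diff}
q_t(w)-q_s(w)=F(w,t)-F(w,s)-\{h(t)-h(s)\}(s-w)+R(s,t),
\end{equation}
where $R(s,t)=H(t)-H(s)-h(t)(t-s)$.

\begin{lemma}\label{l:two}
Let Assumption \ref{a:F} hold and let $\pi$ be a maximizer. For almost every $s$ at which $\kappa_s$ is not a point mass, there are a set $E$ of density one at $s$ and functions $w_1,w_2$ on $E$ with the following properties. As $t\to s$ in $E$, $w_1(t)$ and $w_2(t)$ tend to distinct limits in $(-\infty,s)$, and
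\begin{equation}\label{e:two}
\frac{F(w_1(t),t)-F(w_1(t),s)}{s-w_1(t)}-\frac{F(w_2(t),t)-F(w_2(t),s)}{s-w_2(t)}=o(t-s).
\end{equation}
\end{lemma}

\begin{proof}
Let $h$ be a minimizer in \eqref{e:dual}, and let $\gamma_u(s)$ be the $u$-quantile of $\kappa_s$. By Theorem \ref{t:dual} and Fubini's theorem, there is a countable dense set of $u\in(0,1)$ such that $q_s(\gamma_u(s))=\psi_h(\gamma_u(s))$ for almost all $s$. If $\kappa_s$ is not a point mass, two of these quantiles differ. So it suffices to fix two of them, say $\gamma_1$ and $\gamma_2$, and to consider the set $\{\gamma_1\ne\gamma_2\}$.

By Lusin's theorem, this set is covered, up to a null set, by countably many compact sets $E$ disjoint from $N_h$ on which $h,\gamma_1,\gamma_2$ are continuous, $H'=h$, and $q_s(\gamma_i(s))=\psi_h(\gamma_i(s))$. Let $s$ be a density point of $E$, and let $t\in E$ be close to $s$.

By \eqref{e:dom}, $q_t-q_s$ is nonpositive at $\gamma_i(s)$ and nonnegative at $\gamma_i(t)$. It therefore vanishes at some $w_i(t)$ between these points. Also $R(s,t)=o(t-s)$ along $E$. By \eqref{e:diff}, each of the two fractions in \eqref{e:two} equals $h(t)-h(s)+o(t-s)$.
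\end{proof}

\begin{proof}[Proof of Theorem \ref{t:twist}]
(i) A maximizer exists by Theorem \ref{t:dual}. Dividing \eqref{e:two} by $t-s$ shows that $f(\cdot,s)$ takes the same value at the two limits. So every maximizer has one boundary, and Lemma \ref{l:unique} gives uniqueness.

(ii) By \eqref{e:kernel}, $\{1+a_b(\gamma(s))\}/(s-\gamma(s))$ is integrable on $[0,b]$ for each $b\in J$. This function supplies the domination in the limits below. In particular $\lambda(s)=f(\gamma(s),s)$ belongs to $\sH$. For $h(s)=\int_0^s\lambda\,dr$, the integral in \eqref{e:crit} is $q_t(w)-q_s(w)$. So \eqref{e:crit} says that $q_Y(X)=\psi_h(X)$ almost surely, which implies optimality by \eqref{e:gap}.

Conversely, suppose that $\pi$ is optimal, and let $h$ be a minimizer in \eqref{e:dual}. It suffices to show that $h'=\lambda$ as a distribution on $(0,\hx)$. For almost every $s$, the point $w=\gamma(s)$ satisfies $q_t(w)\le q_s(w)$ for all $t>w^+$ outside $N_h$. For $t>s$ set
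\[
k(t)=h(t)-h(s)-\int_s^tf(w,r)\,dr,\qquad I(t)=\int_s^tk(r)\,dr .
\]
A direct calculation gives $k(t)(t-w)-I(t)=q_s(w)-q_t(w)$, which is nonnegative off $N_h$. So $I(t)/(t-w)$ increases from zero, and $k\ge0$ off $N_h$. Thus, for each $\varepsilon>0$ and almost every $s<\hx-\varepsilon$,
\[
\frac{h(s+\varepsilon)-h(s)}\varepsilon\ge\frac1\varepsilon\int_s^{s+\varepsilon}f(\gamma(s),r)\,dr .
\]
The right side tends to $\lambda$ in $L^1_{\rm loc}$, so $h'\ge\lambda$. In particular we may take $h$ to be locally of bounded variation on $(0,\hx)$.

For the reverse inequality, take $t=s-\varepsilon$ in \eqref{e:diff}. For almost every $s>\varepsilon$ with $s-\gamma(s)>\varepsilon$,
\[
\frac{h(s)-h(s-\varepsilon)}\varepsilon\le\frac{F(\gamma(s),s)-F(\gamma(s),s-\varepsilon)-R(s,s-\varepsilon)}{\varepsilon(s-\gamma(s))}.
\]
Here $R(s,s-\varepsilon)/\varepsilon$ is locally bounded and tends to zero almost everywhere. So the right side tends to $\lambda$ in $L^1_{\rm loc}$. The remaining $s$ in a compact interval form a set of measure $o(\varepsilon)$, because $1/(s-\gamma(s))$ is integrable. Since $h$ is locally bounded, they contribute $o(1)$. Hence $h'\le\lambda$.
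\end{proof}

\subsection{Exact conditions for the classical embeddings}

\begin{corollary}\label{c:nec}
Let $F$ and $F_s$ be continuous, and let $\mu$ range over the centered laws with bounded support.
\begin{enumerate}
\item[(i)] The Az\'ema--Yor embedding maximizes $\E[F(W_\tau,S_\tau)]$ for every $\mu$ if and only if $f(\cdot,s)$ is increasing for every $s>0$.
\item[(ii)] The Perkins embedding maximizes it for every $\mu$ if and only if $f(\cdot,s)$ is decreasing on $(-\infty,0]$ for every $s>0$, and
\begin{equation}\label{e:perk}
\int_w^t(r-w)\{f(w,r)-f(0,r)\}\,dr\le0,\qquad0<w<t .
\end{equation}
\end{enumerate}
\end{corollary}

Thus the Perkins embedding requires no monotonicity on the positive half-line.

\begin{proof}
For sufficiency we check \eqref{e:crit}. At points of the boundary it follows from the monotonicity of $f$ and of $\beta$ or $\alpha$. At diagonal points it is trivial in (i), since then $w=\hx$. In (ii) it follows from \eqref{e:perk} and $f(\alpha(r),r)\ge f(0,r)$.

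For necessity we choose $\gamma$ and $K$ in \eqref{e:tau}, and let $\mu$ be the law of $W_\tau$. In each case \eqref{e:prio} identifies the joint law as the Az\'ema--Yor or Perkins law of $\mu$.

For (i), let $w_1<w_2<s$. Choose $w_0<w_1\wedge0$ and $s_0\in(w_1^+,s)$. Let $K=s+1$, and let $\gamma$ equal $w_0,w_1,w_2$ on $[0,s_0)$, $[s_0,s)$, $[s,s+1)$ respectively. Condition \eqref{e:crit} at $w=w_1$ gives
\[
\int_s^t(r-w_1)\{f(w_1,r)-f(w_2,r)\}\,dr\le0,\qquad s<t<s+1 .
\]
Hence $f(w_1,s)\le f(w_2,s)$.

For (ii), let $w_1<w_2<0$ and $K=s+1$. Let $\gamma=w_2$ on $[0,s)$ and $\gamma=w_1$ afterwards. The same argument at $w=w_2$ gives $f(w_2,s)\le f(w_1,s)$. Next let $\gamma\equiv-\varepsilon$, and let $K$ take the values $w$ and $t+1$ with equal probability. Condition \eqref{e:crit} at $(w,w)$ gives \eqref{e:perk} as $\varepsilon\downarrow0$.
\end{proof}

\section{Running costs}

Let $g:\R_+\to\R_+$ be Borel, and put $F_g(w,s)=g(s)(s-w)^2$. Let $\underline B$ and $\overline B$ be the infimum and supremum of $\E[\int_0^\tau g(S_t)\,dt]$ over $\SUI$. Call $s$ \emph{critical} if $g(t)-g(s)=o(t-s)$ as $t\to s$ along some set of density one at $s$. Where $g$ is differentiable, this means $g'(s)=0$.

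\begin{theorem}\label{t:run}
Let $\mu$ be any centered law and $g\ge0$ any Borel function.
\begin{enumerate}
\item[(i)] Each of $\underline B$ and $\overline B$, if finite, is attained by an embedding with two boundaries.
\item[(ii)] Suppose $\overline B<\infty$. Then $\overline B$ and $-\underline B$ are given by \eqref{e:dual}, with $F=F_g$ and $F=-F_g$ respectively. For any law attaining either bound, $\kappa_s$ is a point mass at almost every noncritical $s$. If almost no $s\in J$ is critical, then each bound is attained by exactly one joint law, and that law has one boundary.
\end{enumerate}
Moreover:
\begin{enumerate}
\item[(iii)] There are a positive $C^\infty$ function $g$ and a law $\mu$ with bounded support for which no embedding with one boundary attains $\overline B$.
\end{enumerate}
\end{theorem}

\begin{remark}
Suppose that $g$ is bounded and continuously differentiable, that $g'\neq0$ almost everywhere, and that $\mu$ has finite variance. Then $\overline B<\infty$, and Theorem \ref{t:twist}(ii) applies to $F_g$. The maximizing law is the only admissible law of the form \eqref{e:tau} for which, almost surely,
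\[
\int_{S_\tau}^t g'(r)(r-W_\tau)(\gamma(r)-W_\tau)\,dr\le0\qquad\text{for all }t\in J\text{ with }t\ge W_\tau .
\]
For decreasing $g$ the solution is $\gamma=\beta$, and for increasing $g$ it is $\gamma=\alpha$, in agreement with \cite{HK}.
\end{remark}

\begin{example}
Let $\mu=U[-1,1]$ and $g=1_{(a,b]}$, with $0<a<b<1$. Put $x_2=2b-1$, $d=(a-x_2)^+$ and $x_1=a-\sqrt{4a+d^2}$. Let $\varphi=0$ on $(x_1,a\wedge x_2)$, $\varphi=2$ on $(x_2,1]$, and $\varphi=1$ elsewhere. By \eqref{e:T}, $\{Y^\varphi\le a\}=\{\varphi(X)=0\}$ and $\{Y^\varphi>b\}=\{\varphi(X)=2\}$ almost surely.

For any admissible law the objective is $\E[(X-a)^2;Y>a]-\E[(X-b)^2;Y>b]$. For every constant $c$ this equals
\[
\E[p(X);a<Y\le b]+\E[\ell(X);Y>b],
\]
where $p(w)=(w-a)(w-x_1)$ and $\ell(w)=p(w)-(w-b)(w-c)$, an affine function. Take $c=x_2$ if $x_2\ge a$, and otherwise choose $c$ so that $\ell(x_2)=0$. The payoff $0$ is available for $w\le a$, $p(w)$ for $w\le b$, and $\ell(w)$ always. For almost every $w$, the law $\pi^\varphi$ selects the largest of those available. Hence it is optimal, and
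\[
\overline B=\frac13+a^2-\frac{(4a+d^2)^{3/2}-d^3}6-\frac{(1-b)^3}3 .
\]
For $a=1/4$ and $b=1/2$ this is about $0.174$. The Perkins and Az\'ema--Yor embeddings give about $0.117$ and $0.099$.
\end{example}

We begin the proof by reducing the running cost to a terminal value. This is done in \cite{HK} for smooth $g$ under an integrability condition. Neither is needed.

\begin{lemma}\label{l:ito}
For every Borel $g\ge0$ and every $\tau\in\SUI$, $\E[\int_0^\tau g(S_t)\,dt]=\E[F_g(W_\tau,S_\tau)]$.
\end{lemma}

\begin{proof}
Let $L^x$ be the local time of $W$ at $x$. For $b\ge x^+$, apply Tanaka's formula between $\tau\wedge\sigma_{x^+}$ and $\tau\wedge\sigma_b$. By uniform integrability,
\[
\E[L^x_{\tau\wedge\sigma_b}]=2\,\E[(x-W_\tau)^+;\,x^+\le S_\tau<b].
\]
This identifies two finite measures on $[x^+,\infty)$. Hence
\[
\E\Big[\int_0^\tau g(S_t)\,dL^x_t\Big]=2\,\E[g(S_\tau)(x-W_\tau)^+;\,S_\tau\ge x].
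\]
Integrate over $x$ and use the occupation times formula.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:run}(i)]
\emph{Step 1: existence.} Let $g_n=(g\wedge n)1_{[0,n]}$ and $F_n(w,s)=g_n(s)\{(s-w)^2\wedge n\}$. By \eqref{e:kernel}, replacing $g_n$ by a bounded continuous $\tilde g$ changes $\E_\pi[F_n]$ by at most $\sqrt n\int|g_n-\tilde g|\,ds$. So $\pi\mapsto\E_\pi[F_n]$ is continuous on $\sP$. Since $F_n\uparrow F_g$, the objective is lower semicontinuous, and $\underline B$ is attained.

Suppose $\overline B<\infty$, so that Theorem \ref{t:dual} applies to $F_g$. For a minimizer $h$, the inequality $F_g\le\psi_h+M_h$ at a suitable $w_0<0$ shows that $g\in\sH$. Given $\varepsilon>0$, uniform integrability and tightness provide $b\in J$ and $k$ with $\E_\pi[F_g;\,Y>b\text{ or }Y-X>k]\le\varepsilon$ for all $\pi\in\sP$. For large $n$,
\[
\E_\pi[F_g-F_n]\le\varepsilon+k\int_0^b(g-n)^+ds .
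\]
So the convergence is uniform on $\sP$, and $\overline B$ is attained.

Now let $\pi$ attain a finite bound. Let $L$ be the union of those level sets of $g$ which have positive Lebesgue measure. There are countably many of them. We will use the fact that a modification of $\pi$ within $D$ is admissible if it preserves both marginals and $\E[X\mid Y]$.

\emph{Step 2: levels outside $L$.} Suppose that the support of $\kappa_s$ has at least three points for a set of $s\notin L$ of positive measure. Then there are bounded intervals $I_1<I_2<I_3$, and a compact set $E\subset(0,\hx)\setminus L$ of positive measure lying to the right of $I_3$, such that $g$ is bounded on $E$ and each $\kappa_s(I_j)$ is bounded away from zero on $E$. For some $y$, both $E_1=E\cap\{g<y\}$ and $E_2=E\cap\{g>y\}$ have positive measure.

Sample $s$ and $t$ uniformly from $E_1$ and $E_2$. Then sample $w_2$ from $\kappa_s(\cdot\mid I_2)$, and $w_j$ from $\kappa_t(\cdot\mid I_j)$ for $j=1,3$. Let $\nu$ be the law on $\{w_1,w_3\}$ with mean $w_2$. Let $\chi$ be the expectation of the signed measure
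\[
(\nu-\delta_{w_2})\otimes(\delta_s-\delta_t).
\]
By \eqref{e:kernel}, the negative part of $\chi$ is bounded by a multiple of $\pi$. So $\pi+\varepsilon\chi\in\sP$ for small $\varepsilon>0$. Moreover
\[
\int F_g\,d\chi=\E[\{g(s)-g(t)\}\operatorname{Var}(\nu)]<0 .
\]
Exchanging the roles of $E_1$ and $E_2$ gives a perturbation of the opposite sign. Thus $\pi$ is neither a minimizer nor a maximizer, a contradiction.

\emph{Step 3: levels in $L$.} We use the following consequence of \cite[Theorem 1.1, parts (2) and (4)]{BJ}. Let $V$ be uniform, let $X$ be integrable, and put $m=\E[X\mid V]$. Then there is $X'$, with the law of $X$ and with $\E[X'\mid V]=m$, such that:
\begin{itemize}
\item given $V$, $X'$ takes at most two values;
\item for every $u$, $\Prob(X'\in\cdot\,,V\le u)$ is dominated in convex order by $\Prob(X\in\cdot\,,V\le u)$.
\end{itemize}
Indeed, in the lifted shadow coupling, $X'$ is the position at which a Brownian motion started from $m$ hits a set determined by $V$. Also, $\Prob(X'\in\cdot\,,V\le u)$ is the least measure in convex order which dominates $\Prob(m\in\cdot\,,V\le u)$ in that order and is a submeasure of the law of $X$.

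Partition $L$ into countably many bounded sets $E$ on each of which $g$ is constant. For each $E$, work conditionally on $A=\{X<Y\in E\}$, if this event has positive probability. There $Y$ has no atoms, so its quantile rank $V$ is uniform. Replace $X$ by $X'$ on $A$.

The convex order gives $X'\le r$ on $\{Y\le r\}$ for every rational $r$, so $X'\le Y$. The new law is therefore admissible. The value is unchanged. This is clear if $g=0$ on $E$. Otherwise $X^2$ is integrable on $A$, and the expectations of $Y^2$, $XY$ and $X^2$ on $A$ are all preserved. After all these replacements, almost every $\kappa_s$ is carried by at most two points.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:run}(ii)]
Both $F_g$ and $-F_g$ satisfy Assumption \ref{a:F}, which gives the dual formulae. For $F=F_g$, the left side of \eqref{e:two} is
\[
\{g(t)-g(s)\}\Big(\frac{(t-w_1)^2}{s-w_1}-\frac{(t-w_2)^2}{s-w_2}\Big)+g(s)(t-s)^2\Big(\frac1{s-w_1}-\frac1{s-w_2}\Big),
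\]
where $w_i=w_i(t)$. The first bracket has a nonzero limit and the second is bounded. So \eqref{e:two} implies that $s$ is critical. The same is true for $-F_g$. The remaining assertions follow from Lemma \ref{l:two}, part (i) and Lemma \ref{l:unique}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:run}(iii)]
We construct the dual optimizer first, from parabolas which touch $x^4$ from below. Let $E\subset[0,1]$ be closed, nowhere dense and of positive measure. Let $\delta\ge0$ be a small smooth function on $[0,1]$ whose zero set is $E$. Write $r=s+3$, $y=u+\delta$ and $z=\sqrt y$, where $u$ solves
\begin{equation}\label{e:ode}
u'(s)=\delta(s)\,\frac{y+u-2rz}{(r-z)(r^2-u)},\qquad u(0)=1 .
\end{equation}
For small $\delta$ there is a smooth solution on $[0,1]$ with $z\in[1/2,3/2]$. Since $y+u\le2z^2<2rz$, we have $u'<0$ off $E$. So $u$ is strictly decreasing, and $z$ is injective on $E$. Define
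\[
d=\frac{\delta\,(2r^2-y-u)}{(r-z)^2},\qquad p_s(x)=2yx^2-y^2-d\,(x-z)^2,\qquad g=2y-d,\qquad h(s)=p_s'(r).
\]
For small $\delta$, $g$ is smooth and positive, and we extend it to $\R_+$ with these properties. We have $p_s(r)=2ur^2-u^2$. By \eqref{e:ode},
\[
\frac d{ds}\{p_s(s+3)\}=4ur+2(r^2-u)u'=4yr-2d\,(r-z)=h(s).
\]
Expanding $p_s$ about $r$ therefore gives
\begin{equation}\label{e:par}
F_g(w,s)-M_h(w,s)=p_s(w+3)-p_0(3).
\end{equation}
Also $x^4-p_s(x)=(x^2-y)^2+d\,(x-z)^2\ge0$. Equality holds exactly when $x=z(s)$, or when $s\in E$ and $x=-z(s)$.

Put $\gamma_\pm=-3\pm z$. These functions are negative and have disjoint ranges. Let $\kappa_s$ be the unit mass at $\gamma_+(s)$ for $s\notin E$, and give equal weight to $\gamma_+(s)$ and $\gamma_-(s)$ for $s\in E$. For $s<1$ let $G(s)=\exp(-\int_0^s\int(t-w)^{-1}\kappa_t(dw)\,dt)$. Define $\pi$ by \eqref{e:kernel} for $s<1$, and place the remaining mass at $(1,1)$. Then $\E_\pi[Y-X;Y\in ds]=G(s)\,ds$. So the first marginal $\mu$ is centered, with bounded support, and $\pi$ is admissible for $\mu$.

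Every $\tilde\pi\in\sP$ has the same mass at $(1,1)$, has the rest of its mass in $\{w<0\}$, and gives $M_h$ mean zero. By \eqref{e:par}, $\pi$ is a maximizer. Every maximizer $\tilde\pi$ is carried by the point $(1,1)$, the graph of $\gamma_+$, and the graph of $\gamma_-$ over $E$.

Since $\gamma_-$ is injective on $E$, the measure $n(ds)=\tilde\pi(X=\gamma_-(Y),Y\in ds)$ is determined by $\mu$. With $\tilde G(s)=\tilde\pi(Y>s)$, admissibility then reads
\[
\tilde G(s)\,ds=(s-\gamma_+(s))\{-d\tilde G(s)-n(ds)\}+(s-\gamma_-(s))\,n(ds),\qquad0<s<1 .
\]
This linear equation has a unique solution with $\tilde G(0)=1$. Hence $\tilde\pi=\pi$. The only maximizing law thus charges both curves at almost every level in $E$.
\end{proof}

\end{document}
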